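\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\Fl}{\mathbb F_\ell}
\newcommand{\pH}{{}^p\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\dimtot}{\operatorname{dimtot}}

\begin{document}

\title[Bounds for perverse sheaves along subvarieties]{Bounds for perverse sheaves along subvarieties and the optimal exponent in the conjecture of Shende and Tsimerman}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sawin bounded the stalks of a perverse sheaf, in any characteristic, by the polar multiplicities of its characteristic cycle. We extend this inequality from points to closed subvarieties, and we sharpen it at points. We also show that on a symmetric power of a hyperelliptic curve a single polar degree bounds the total Betti number of every perverse sheaf. We deduce that the intersection of two translates of theta loci in a hyperelliptic Jacobian of dimension $g$ has total Betti number at most $8^g/\sqrt g$. The previous bound had base $28$, and the base $8$ is optimal. For $r$ translates the optimal base is $4r$.
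\end{abstract}

\maketitle

\section{Introduction}

Sawin \cite[Theorem 1.4]{Saw} proved that a perverse $\Fl$-sheaf $K$ on a smooth variety satisfies
\begin{equation}\label{sawin}
\dim \mathcal H^{-i}(K)_x\le \gamma^i_{CC(K)}(x).
\end{equation}
The right side is the $i$th polar multiplicity at $x$ of the characteristic cycle constructed by Saito \cite{Sai} from Beilinson's singular support \cite{Bei16}. Over the complex numbers this inequality is due to Massey \cite{Mas}. We prove a stronger inequality, in which $x$ may be replaced by a closed subvariety. Two definitions are needed to state it.

We work over an algebraically closed field $k$ in which the prime $\ell$ is invertible. Let $X\subsetneq\PP=\PP^n$ be a smooth closed subvariety.

\begin{definition}\label{polar-degree}
Let $W\subseteq X$ be smooth and locally closed, and let $\Sigma$ be a conical cycle of dimension $\dim W$ on $T^*W$. Pull $\Sigma$ back to $T^*\PP|_W$, projectivize, and take the closure in
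\[\PP(T^*\PP)=\{(x,H):x\in H\}\subset \PP\times\PP^\vee .\]
This gives an $(n-1)$-cycle $\widehat\Sigma$. The \emph{$i$th polar degree} $\delta_i(\Sigma)$ is the degree of $h^i\check h^{\,n-1-i}$ on $\widehat\Sigma$, where $h,\check h$ are the two hyperplane classes. It is zero for $i\ge n$.
\end{definition}

\begin{definition}\label{polar-along}
A closed subset $Z\subsetneq X$ is \emph{admissible} if the linear forms vanishing on $Z$ define an immersion of $X-Z$ into a projective space. In this case let $H_1,H_2,\dots$ be general hyperplanes containing $Z$, and put
\[X_i=X\cap H_1\cap\dots\cap H_i,\qquad W_i=X_i-Z.\]
A conical cycle $\Sigma$ of dimension $\dim X$ on $T^*X$ has a pullback $\Sigma|_{W_i}$ to $T^*W_i$ (see Section \ref{terminology}). The \emph{$i$th polar multiplicity of $\Sigma$ along $Z$} is
\[\gamma^i_\Sigma(Z)=\delta_i(\Sigma)-\delta_0(\Sigma|_{W_i}).\]
\end{definition}

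Every $Z$ becomes admissible after a Veronese re-embedding. For a point the quadratic one suffices, and then $\gamma^i_\Sigma(\{x\})$ is the number $\gamma^i_\Sigma(x)$ in \eqref{sawin}, by Lemma \ref{comparison}.

For $K$ perverse on $X$, let $P_i$ be the intermediate extension to $X$ of the perverse sheaf $K|_{W_i}[-i]$. It depends only on the restriction of $K$ to $X-Z$. Our main theorem is the following.

\begin{theorem}\label{main}
Let $K$ be a perverse $\Fl$-sheaf on $X$ and let $Z$ be admissible. For every $i\ge0$,
\[\sum_{j=0}^i\delta_j\Bigl(CC\bigl(\pH^{j-i}(K|_Z)\bigr)\Bigr)\ \le\ \gamma^i_{CC(K)}(Z)-\gamma^0_{CC(P_i)}(Z).\]
\end{theorem}

The terms on the left and the subtracted term are nonnegative. If $Z=\{x\}$, the left side is $\dim\mathcal H^{-i}(K)_x$, and we recover \eqref{sawin} by dropping the subtracted term. (The local statement \eqref{sawin} is reduced to projective $X$ in \cite{Saw} as well.) For larger $Z$ we obtain a bound on cohomology.

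\begin{corollary}\label{betti}
In the setting of Theorem \ref{main}, for every integer $m$,
\[\dim H^m(Z,K)\le\sum_{i\ge|m|,\ i\equiv m\bmod 2}\gamma^i_{CC(K)}(Z).\]
\end{corollary}

At a point we can subtract a second term. Take $Z=\{x\}$, with $X$ re-embedded by quadrics, and view $H_{i+1}$ as the member through $x$ of a general pencil. For $0\le i<\dim X$, let $\Phi_i$ be the space $(R^{-1}\Phi\, P_i)_x$ of vanishing cycles for this pencil. Put $\Phi_{-1}=\Phi_{\dim X}=0$. We write $\dimtot$ for dimension plus Swan conductor.

\begin{theorem}\label{point}
For $K$ a perverse $\Fl$-sheaf on $X$ and $0\le i\le\dim X$,
\[\dim\mathcal H^{-i}(K)_x\le\gamma^i_{CC(K)}(x)-\dimtot\Phi_i-\dim\Phi_{i-1}.\]
\end{theorem}

For a middle extension on a smooth curve this is an equality in both degrees. There \eqref{sawin} is too large by the Artin conductor when $i=0$, and by the drop in rank when $i=1$.

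Theorem \ref{point} is a refinement of Sawin's induction. Theorem \ref{main} is proved globally. Polar degrees are dimensions of exact functors, by the argument of Beilinson's basic lemma \cite{Bei87}, and so they can only drop under specialization. We then cut by one hyperplane at a time and sort composition factors by whether the hyperplane contains their supports, as one sorts components in the refined B\'ezout theorem \cite[\S12.3]{Ful}.

The specialization principle goes back to Katz \cite{Kat}. It was applied to Betti numbers by Wan and Zhang \cite{WZ}, and by Pan, Zhang and Zhang \cite{PZZ}, who bound the cohomology of a perverse sheaf on a hypersurface of large degree. Zak \cite{Zak} bounded the Betti numbers of smooth complex varieties by their polar degrees. Quantitative sheaf theory \cite{SFFK} controls arbitrary pullbacks, up to constants depending on the ambient dimensions. Kummer twists on general linear sections, which we use in Section \ref{total}, also appear in \cite{Cyc}.

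\subsection{Application to intersections of theta loci}

Suppose that $\operatorname{char}k\ne2$. Let $\pi:C\to\PP^1$ be a hyperelliptic curve of genus $g\ge2$, and identify each $\operatorname{Pic}^m(C)$ with the Jacobian $J$ using a Weierstrass point. For $0\le m\le g$ let $\Theta_m\subseteq J$ be the image of the symmetric power $C^{(m)}$. It satisfies $\Theta_m=-\Theta_m$. We write $h^*$ for the sum of the Betti numbers, with coefficients in $\Ql$ unless others are indicated.

\begin{theorem}\label{two}
For all $0\le a,b\le g$ and all $L\in J$,
\[h^*\bigl(\Theta_{g-a}\cap(L-\Theta_{g-b})\bigr)\le 8^g/\sqrt g .\]
\end{theorem}

\begin{theorem}\label{many}
Let $r\ge2$ and $Z=\bigcap_{i=1}^r(\Theta_{g-a_i}+L_i)$, with $0\le a_i\le g$ and $L_i\in J$. Then
\[h^*(Z)\le\tfrac r2\,g^{r-2}(4r)^g .\]
There is $c_r>0$ such that, for all large $g$, every $C$, $a_1=\dots=a_r=\lfloor\sqrt g\rfloor$, and general $L_i$,
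\[h^*(Z)\ge c_r\,g^{-r}(4r)^g.\]
\end{theorem}

The upper bounds do not require the intersection to have the expected dimension.

Shende and Tsimerman \cite{ST} conjectured an exponential bound for two translates and proved one in characteristic zero. Sawin \cite[Theorem 1.6]{Saw} proved the conjecture with the bound $28^g/16+4\cdot8^g+2\cdot4^g$, using \eqref{sawin} and a multiplicity estimate of Tsimerman. Our results show that the true base is $8$. They do not determine the power of $g$: the largest total Betti number lies between $c_2\,8^g/g^2$ and $8^g/\sqrt g$.

The conjecture arose from a function field analogue of the mixing conjecture of Michel and Venkatesh. Using Theorem \ref{two} as the input to \cite[Theorem 4.4]{ST} weakens the hypothesis $q>28^4$ in the equidistribution theorem \cite[Theorem 1.7]{Saw} to $q>8^4$, for odd $q$.

To reach the optimal base we need more than Corollary \ref{betti}. Let $\rho:C^{(N)}\to(\PP^1)^{(N)}=\PP^N$ be the map induced by $\pi$. We show in Theorem \ref{halving} that every perverse $\Ql$-sheaf $K$ on $C^{(N)}$ satisfies
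\begin{equation}\label{class}
h^*(C^{(N)},K)\le\chi_c\bigl(C^{(N)}-\rho^{-1}(A\cup B),K\bigr)
\end{equation}
for general hyperplanes $A,B$. The right side is the zeroth polar degree of $\rho_*K$, and equality holds for $K=\Ql[N]$. The proof degenerates a hyperplane section to the double divisor $2C^{(N-1)}$ and uses both eigenvalues $\pm1$ of the monodromy. The gain from divisibility of a divisor class resembles the one in the inequalities of Thomas and Wood \cite{TW}.

\section{Terminology}\label{terminology}

The coefficient field $\Lambda$ is $\Fl$ or $\Ql$, and $D(X)=D^b_c(X,\Lambda)$. Functors are derived and Tate twists are omitted. Complexes on closed subsets are extended by zero. We put $h^m(K)=\dim H^m(X,K)$.

General choices are made one after another. The Betti numbers with compact support of the fibers of a complex are constructible functions on the base. So a condition on these numbers which holds for general choices made in one order holds on a dense open set of parameters, and hence in any order.

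We use the following standard facts. For the first three see \cite[\S1.4, \S4.1]{BBD}.

\smallskip
\noindent(P1) For $f$ affine, $f_*$ is right t-exact and $f_!$ is left t-exact. Let $\iota:H\to X$ be locally defined by one equation. Then $\iota^*[-1]$ is left t-exact. For $P$ perverse, $P'=\iota^*P[-1]$ is perverse if $P$ has no nonzero quotient supported in $H$, and $P''=\iota^!P[1]$ is perverse if $P$ has no such subobject. If $X$ is projective and $X-H$ is affine, then
\[h^m(P)\le h^{m+1}(P')\quad(m<0),\qquad h^m(P)\le h^{m-1}(P'')\quad(m>0),\]
with equality for $|m|\ge2$. The first inequality comes from injectivity of restriction.

\smallskip
\noindent(P2) Let $Z\subseteq X$ be closed, with open complement $\jmath$, and let $Q$ be perverse. Then $Q|_Z\in{}^pD^{\le0}$, and $\pH^0(Q|_Z)$ is the largest quotient of $Q$ supported on $Z$. The kernel of this quotient map surjects onto $\jmath_{!*}\jmath^*Q$.

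\smallskip
\noindent(P3) If $G\in{}^pD^{\ge0}$ on a smooth curve, then $\mathcal H^{-1}(G)$ has no nonzero sections with finite support. Its stalk at a point therefore injects into the inertia invariants of its generic stalk.

\smallskip
\noindent(P4) We have $\chi=\chi_c$ for every complex \cite{Lau}. If $\operatorname{char}k\ne2$, tensoring with a rank one local system of order two does not change $\chi_c$ \cite[\S2]{Ill}.

\smallskip
Let $W\subseteq X$ be smooth varieties and $\Sigma$ a conical cycle of dimension $\dim X$ on $T^*X$. We call $W$ \emph{properly transversal} to $\Sigma$ if the support of $\Sigma$ contains no nonzero conormal vector of $W$ and meets $T^*X|_W$ properly. Then $\Sigma|_W$ denotes the pushforward to $T^*W$ of the intersection of $\Sigma$ with $T^*X|_W$.

For $\Lambda=\Fl$, the cycle $CC(K)$ is additive in $K$, is compatible with open restriction and with pushforward by closed immersions, and is effective for perverse $K$ \cite[Lemmas 5.11 and 5.13, Proposition 5.14]{Sai}. If $W$ has codimension $c$ and is properly transversal to the singular support, then $CC(K|_W[-c])=CC(K)|_W$ \cite[Theorem 7.6]{Sai}. If $X$ is projective, then $\chi(X,K)$ is the intersection number of $CC(K)$ with the zero section \cite[Theorem 7.13]{Sai}.

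\begin{definition}\label{euler-degree}
Let $\rho:X\to\PP$ be finite, with $X$ possibly singular. We denote a hyperplane and its preimage by the same letter. For $K\in D(X)$ and general hyperplanes $A_1,\dots,A_j,A,B$, put
\[\delta_j(K)=(-1)^j\chi_c\bigl((X\cap A_1\cap\dots\cap A_j)-A-B,\ K\bigr).\]
For a product $X=\prod X^{(i)}$ of varieties finite over projective spaces, put
\[\Delta(K)=\chi_c\Bigl(\prod_i(X^{(i)}-A_i-B_i),\ K\Bigr),\]
with general hyperplanes $A_i,B_i$ in the $i$th factor.
\end{definition}

These numbers are additive in $K$, and $\delta_j(K|_A[-1])=\delta_{j+1}(K)$ for general $A$.

\section{Comparison of the definitions}

Here $X\subsetneq\PP$ is smooth and closed, and $\Lambda=\Fl$.

We first check that Definition \ref{polar-along} makes sense. Suppose a smooth variety $W$ is immersed in a projective space $\PP'$ and carries a conical cycle of dimension $\dim W$. Consider the pairs $(x,H)$ with $x\in W\cap H$ for which the conormal of $H$ at $x$ restricts to zero or to a point of the cycle. They form a set of dimension less than $\dim\PP'$, so a general $H$ occurs in no such pair. A general $H$ also contains the base of no component of the cycle. By induction each $W_i$ is smooth and properly transversal to $\Sigma$. The cycles $\Sigma|_{W_i}$ form an algebraic family, so by generic flatness $\delta_0(\Sigma|_{W_i})$ is the same for all general choices.

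\begin{lemma}\label{cone}
If $H$ is a hyperplane transversal to $X$, and $X\cap H$ is properly transversal to $\Sigma$, then $\delta_j(\Sigma|_{X\cap H})=\delta_{j+1}(\Sigma)$.
\end{lemma}

\begin{proof}
By transversality, the $(n-2)$-cycle $G=\widehat\Sigma\cdot(H\times\PP^\vee)$ avoids $\PP\times\{H\}$. The cycle attached to $\Sigma|_{X\cap H}$ by Definition \ref{polar-degree} is obtained by pushing $G$ forward under the projection of $\PP^\vee$ from the point $H$, and then taking the cone with vertex $H$. Hence the degree of $h^j\check h^{\,n-1-j}$ on it equals the degree of $h^j\check h^{\,n-2-j}$ on $G$, which is $\delta_{j+1}(\Sigma)$. For $j\ge n-1$ both sides vanish.
\end{proof}

\begin{lemma}\label{euler-cc}
For $K\in D(X)$ we have $\delta_j(K)=\delta_j(CC(K))$.
\end{lemma}

\begin{proof}
The group $CH_n$ of the projective completion of $T^*\PP$ is free of rank $n+1$. The bidegrees at infinity $\delta_0,\dots,\delta_{n-1}$, and the intersection number $\delta_n$ with a fiber, are linear forms on it. On the closure of the conormal bundle of a linear subspace $\PP^d$, the form $\delta_i$ is $1$ for $i=d$ and $0$ otherwise. So these closures are a rational basis. Their intersection numbers with the zero section are $(-1)^d(d+1)$, and the index formula on $\PP$ gives
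\[\chi(X,K)=\sum_i(-1)^i(i+1)\,\delta_i(CC(K)).\]
Let $\chi_j$ be the Euler characteristic of $K[-j]$ on a general linear section of codimension $j$. The pullback formula and Lemma \ref{cone} give $\chi_j=\sum_i(-1)^i(i+1)\delta_{i+j}(CC(K))$. Since $\sum(-1)^i(i+1)z^i=(1+z)^{-2}$, we get
\[\delta_j(CC(K))=\chi_j+2\chi_{j+1}+\chi_{j+2}=\delta_j(K).\qedhere\]
\end{proof}

\begin{lemma}\label{comparison}
If $X$ is re-embedded by quadrics, then $\gamma^i_\Sigma(\{x\})=\gamma^i_\Sigma(x)$ for $0\le i\le\dim X$.
\end{lemma}

\begin{proof}
Put $\Sigma_0=\Sigma$. Given $\Sigma_i$ on $T^*X_i$, let $\Sigma_i'$ be obtained by deleting the component $T_x^*X_i$, and put $\Sigma_{i+1}=\Sigma'_i|_{X_{i+1}}$. The necessary smoothness and transversality hold away from $x$ by the discussion above. They hold at $x$ because the conormal of $H_{i+1}$ is a general covector there.

By \cite[Lemma 4.5]{Saw}, passing from $\Sigma_i$ to $\Sigma_{i+1}$ lowers the index of each polar multiplicity at $x$ by one, and the zeroth is the coefficient of the cotangent space. Thus
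\begin{equation}\label{sigma}
\Sigma_i=\Sigma_i'+\gamma^i_\Sigma(x)\,[T_x^*X_i].
\end{equation}
A cotangent space has $\delta_0=1$ and $\delta_j=0$ for $j>0$. Lemma \ref{cone} therefore gives $\delta_i(\Sigma)=\delta_{i-1}(\Sigma_1)=\dots=\delta_0(\Sigma_i)$. By \eqref{sigma} the last number is $\delta_0(\Sigma|_{W_i})+\gamma^i_\Sigma(x)$.
\end{proof}

\section{A bound for restrictions}

For a hyperplane $A$, let $\cE_A$ be the direct image on $\PP$ of the constant sheaf on $\PP-A$. Its cohomology sheaves are $\Lambda$ in degree $0$ and $\Lambda_A$ in degree $1$.

\begin{lemma}\label{general}
Let $\rho:X\to\PP$ be any morphism of varieties, $K\in D(X)$, and $A=\{f=0\}$ a general hyperplane. Let $\iota$ and $\jmath$ be the inclusions of $\rho^{-1}A$ and its complement.
\begin{enumerate}
\item We have $K\otimes\rho^*\cE_A\cong\jmath_*\jmath^*K$ and $\iota^!K\cong\iota^*K[-2]$.
\item Suppose $\operatorname{char}k\ne2$, $\Lambda=\Ql$, and $\rho^*\mathcal O(1)=\mathcal M^{2}$. Let $\cL_A$ be the sign local system of the double cover $w^2=f$ of $X-A$, where $w\in\mathcal M$. Then $\jmath_!(\jmath^*K\otimes\cL_A)\cong\jmath_*(\jmath^*K\otimes\cL_A)$.
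\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be the space of linear forms. Locally on $X$, after trivializing the line bundles, there is an isomorphism $X\times V\cong X\times\mathbb A^1\times\mathbb A^n$ over $X$ whose middle coordinate is $(x,f)\mapsto f(x)$. For the universal hyperplane, the first map in (1) and the map in (2) are therefore isomorphisms, by the K\"unneth formula and the case of $\mathbb G_m\subset\mathbb A^1$. Generic base change \cite[Th.\ finitude, 1.9]{SGA} gives the same for general $f$. Taking the cone of $K\to K\otimes\rho^*\cE_A$ gives the second assertion of (1).
\end{proof}

From now on $\rho:X\to\PP$ is finite. Let $\cE_{A,B}$ be the restriction of $\rho^*\cE_A$ to $X-B$, extended by zero. For any complex $G$ we have $\chi(X,G\otimes\cE_{A,B})=\chi_c(X-A-B,G)$.

\begin{lemma}\label{exact}
Let $Y$ be a variety and $K$ a perverse sheaf on $X\times Y$. For any $B$ and then general $A$, the complex $\operatorname{pr}_{Y*}(K\otimes\cE_{A,B})$ is perverse. In particular $\delta_j\ge0$ on perverse sheaves on $X$.
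\end{lemma}

\begin{proof}
Let $\jmath_A,\jmath_B$ be the inclusions of $(X-A)\times Y$ and $(X-B)\times Y$. By Lemma \ref{general}(1) we have $K\otimes\cE_{A,B}=\jmath_{A*}\jmath_A^*\jmath_{B!}\jmath_B^*K$, which is perverse. It is a $*$-extension from the first open set and a $!$-extension from the second. Both are affine over $Y$, so by (P1) the direct image lies in ${}^pD^{\le0}\cap{}^pD^{\ge0}$.

Taking $Y$ to be a point gives $\delta_0\ge0$. A general hyperplane contains the support of no composition factor, so $K|_A[-1]$ is perverse, and $\delta_j\ge0$ follows by induction.
\end{proof}

\begin{lemma}\label{semicontinuity}
Let $S$ be a smooth connected curve and let $M[1]$ be perverse on $X\times S$. For any $s\in S$ and general $t\in S$ we have $\delta_j(M_s)\le\delta_j(M_t)$. The same holds for $\Delta$ when $X$ is a product.
\end{lemma}

\begin{proof}
General hyperplanes compute both $\delta_j(M_s)$ and, by constructibility, $\delta_j(M_t)$ for all $t$ in a dense open set. Restrict $M$ to $j$ of them, shift by $-j$, and apply Lemma \ref{exact}. We get $G\in D(S)$ with $G[1]$ perverse, $\chi(G_s)=\delta_j(M_s)$, and $\chi(G_t)=\delta_j(M_t)$. The complex $G$ lies in degrees $0$ and $1$, and $\mathcal H^1(G)$ has finite support. By (P3),
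\[\chi(G_s)\le\dim\mathcal H^0(G)_s\le\dim\mathcal H^0(G)_t=\chi(G_t).\]
For $\Delta$, construct $G$ by applying Lemma \ref{exact} to each factor in turn.
\end{proof}

For $K\in D(X)$ put
\[\nu_i(K)=\sum_{j\ge0}\delta_j(\pH^{j-i}K).\]
Since each $\delta_j$ is additive and nonnegative on perverse sheaves, $\nu_i$ is subadditive in distinguished triangles.

\begin{lemma}\label{bezout}
For every hyperplane $H$ and every $K\in D(X)$ we have $\nu_i(K|_H)\le\nu_i(K)$.
\end{lemma}

\begin{proof}
The right side is the sum of $\nu_i(P[a])$ over all $a$ and all composition factors $P$ of $\pH^{-a}K$. By subadditivity we may assume $K=P[a]$ with $P$ simple. If $P$ is supported in $H$ there is nothing to prove. Otherwise $P|_H[-1]$ is perverse, and it suffices to show that $\delta_j(P|_H[-1])\le\delta_{j+1}(P)$ for $j\ge0$.

Let $S$ be the pencil spanned by $H$ and a general hyperplane, with total space $\mathcal A\subseteq X\times S$. The simple perverse sheaf $P\boxtimes\Lambda_S[1]$ is not supported in $\mathcal A$. So $M=(P\boxtimes\Lambda_S)|_{\mathcal A}[-1]$ satisfies the hypothesis of Lemma \ref{semicontinuity}, which gives the inequality.
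\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{euler-cc} the left side is $\nu_i(K|_Z)$. Put $Q_a=\pH^{-a}(K|_{X_i})$, which vanishes unless $0\le a\le i$. Subadditivity and Lemma \ref{bezout} give, respectively,
\[\nu_i(K|_Z)\le\sum_{a=0}^i\nu_i(Q_a|_Z[a]),\qquad \sum_{a=0}^i\delta_{i-a}(Q_a)=\nu_i(K|_{X_i})\le\delta_i(K).\]
As $Z$ is an intersection of hyperplane sections, Lemma \ref{bezout} also gives $\nu_i(Q_a|_Z[a])\le\delta_{i-a}(Q_a)$. For $a=i$ we can say more. The restriction of $Q_i$ to $X-Z$ is $K|_{W_i}[-i]$, so by (P2)
\[\nu_i(Q_i|_Z[i])=\delta_0\bigl(\pH^0(Q_i|_Z)\bigr)\le\delta_0(Q_i)-\delta_0(P_i).\]
Hence $\nu_i(K|_Z)\le\delta_i(K)-\delta_0(P_i)$.

Over $X-Z$, the cycle $CC(P_i)$ is the pushforward of $CC(K)|_{W_i}$ from $W_i$. Thus
\[\delta_0(P_i)=\delta_0(CC(K)|_{W_i})+\gamma^0_{CC(P_i)}(Z),\]
and the theorem follows. The last term is $\delta_0$ of the part of the effective cycle $CC(P_i)$ lying over $Z$, so it is nonnegative.
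\end{proof}

Let $P$ be perverse, $A$ general, and $P_A=P|_A[-1]$. By Lemma \ref{general}(1), $P_A$ plays the roles of both $P'$ and $P''$ in (P1). All but four terms of $\chi(P)+\chi(P_A)$ therefore cancel, leaving
\begin{equation}\label{four}
\chi_c(X-A,P)=h^0(P)+h^0(P_A)-h^{-1}(P)-h^1(P).
\end{equation}

\begin{proof}[Proof of Corollary \ref{betti}]
We claim that every perverse $P$ satisfies
\[h^m(P)\le\delta_{|m|}(P)+\delta_{|m|+2}(P)+\cdots.\]
We induct on the dimension of the support. For $m\ne0$, apply (P1) and the claim for $P_A$. For $m=0$, add the identities \eqref{four} for $P$ and $P_A$. Since $h^{\pm1}(P)\le h^0(P_A)$ and $h^1(P_A)\le h^0((P_A)_B)$, this gives $h^0(P)\le\delta_0(P)+h^{-1}(P_A)$, and the claim follows.

The perverse spectral sequence now bounds $\dim H^m(Z,K)$ by the sum of $\delta_j(\pH^{-a}(K|_Z))$ over $a\ge0$ and $j\ge|m+a|$ with $j\equiv m+a\bmod2$. For such pairs, $i=a+j$ satisfies $i\ge|m|$ and $i\equiv m\bmod2$. Group the terms by $i$ and apply Theorem \ref{main}.
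\end{proof}

\begin{proof}[Proof of Theorem \ref{point}]
For a perverse sheaf on $X_i$, let $\mu$ be the coefficient of $T_x^*X_i$ in its characteristic cycle. This is additive and nonnegative, and on a skyscraper at $x$ it is the dimension.

We use \cite[Lemma 4.4]{Saw}, which says the following about a perverse sheaf and a general pencil of quadrics, at the member through $x$. The vanishing cycles are supported at $x$, lie in degree $-1$, and have total dimension $\mu$. The characteristic cycle of $R\Psi[-1]$ is obtained by deleting the cotangent space at $x$ and restricting to that member.

In particular $\mu(P_i)=\dimtot\Phi_i$, both sides being zero for $i=\dim X$. So by (P2), any perverse sheaf $Q$ on $X_i$ extending $K|_{W_i}[-i]$ satisfies
\begin{equation}\label{quotient}
\dim\mathcal H^0(Q)_x\le\mu(Q)-\dimtot\Phi_i.
\end{equation}
Taking $Q=K$ proves the case $i=0$.

Let $i\ge1$ and $Q=P_{i-1}|_{X_i}[-1]$. This is perverse, because $P_{i-1}$ has no quotient supported at $x$, and $H_i$ contains the support of none of its other composition factors. By (P1) and (P2), the complex $K|_{X_{i-1}}$ is an iterated extension of $P_{i-1}[i-1]$ and of skyscrapers placed in degrees greater than $-i$. Hence $\dim\mathcal H^{-i}(K)_x\le\dim\mathcal H^0(Q)_x$.

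Finally, there is an exact sequence of perverse sheaves
\[0\to Q\to R\Psi(P_{i-1})[-1]\to\Phi_{i-1}\to0.\]
In the notation of Lemma \ref{comparison}, with $\Sigma=CC(K)$, the middle term has characteristic cycle $\Sigma_i$. So \eqref{sigma} gives $\mu(Q)=\gamma^i_{CC(K)}(x)-\dim\Phi_{i-1}$. Insert this in \eqref{quotient}.
\end{proof}

\section{A bound for the total Betti number}\label{total}

In the rest of the paper $\operatorname{char}k\ne2$ and $\Lambda=\Ql$. Let $\rho:X\to\PP$ be finite. A \emph{half flag} is a chain $X=F_0\supset F_1\supset\dots\supset F_u=\emptyset$ in which each $F_{i+1}$ is an effective Cartier divisor on $F_i$, and $2F_{i+1}$ is the pullback to $F_i$ of a hyperplane.

\begin{theorem}\label{halving}
If $F$ is a member of a half flag on $X$, then every $K\in D(X)$ satisfies
\[h^*(F,K)\le\sum_m\delta_0(\pH^mK).\]
\end{theorem}

\begin{proof}
For general $A,B$ put $e_0(K)=\chi_c(X-A,K)$ and $e_1(K)=-\chi_c(A-B,K)$, so that $\delta_0=e_0+e_1$. For $R$ perverse and $A$ general, Lemma \ref{general}(2), (P1) and (P4) show that
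\begin{equation}\label{clean}
H_c^*(X-A,R\otimes\cL_A)\text{ lies in degree $0$ and has dimension }e_0(R).
\end{equation}
In particular $e_0(R)\ge0$. We prove by induction on the length of the flag that every perverse $P$ satisfies
\begin{equation}\label{three}
h^0(P)\le e_0(P),\qquad \sum_{m<0}h^m(P)\le\tfrac12e_1(P),\qquad\sum_{m>0}h^m(P)\le\tfrac12e_1(P).
\end{equation}
The left sides are subadditive and the right sides are additive, so we may assume $P$ simple. By induction we may assume it is not supported in $H=F_1$. Let $P',P''$ be the perverse sheaves on $H$ defined in (P1). For an open set $U$, excision and (P4) give $\chi_c(U\cap H,P')=\chi_c(U\cap H,P'')$. So $P'$ and $P''$ have the same $e_0$ and $e_1$.

\smallskip
\emph{Step 1: the eigenvalue $-1$.} Let $R$ be a simple perverse sheaf not supported in $H$, and $R'=R|_H[-1]$. Let $s$ be the canonical section of $\mathcal M=\mathcal O(H)$, so that $s^2$ is a linear form. Take a general hyperplane $A=\{f=0\}$ and consider the pencil $A_t=\{s^2=tf\}$. Let $\bar\eta$ be a geometric generic point of the $t$-line, and put
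\[V(R)=H^{-1}(A_{\bar\eta},R).\]
As the pencil contains the general hyperplane $A$, we have $\dim V(R)=h^0(R_A)$. The inertia group $I$ at $t=0$ acts on $V(R)$. Let $\varepsilon$ be its quadratic character. We claim that $\varepsilon$ occurs at least $e_0(R')$ times as a composition factor of $V(R)$.

The function $t=s^2/f$ is an affine morphism $X-A\to\mathbb A^1$, so $t_!(R\otimes\cL_A)\in{}^pD^{\ge0}$. Its stalk at $0$ in degree $-1$ is $H_c^0(H-A,R'\otimes\cL_A)$, which has dimension $e_0(R')$ by \eqref{clean}. Where $t\ne0$, the cover $w^2=f$ is the cover given by $\sqrt t$. So the generic stalk in degree $-1$ is $H_c^{-1}(A_{\bar\eta}-A,R)\otimes\varepsilon$. By (P3), $\varepsilon$ occurs at least $e_0(R')$ times in the middle term of the exact sequence
\[H^{-2}(A\cap H,R)\to H_c^{-1}(A_{\bar\eta}-A,R)\to V(R).\]
Since $I$ acts trivially on the first term, the claim follows.

\smallskip
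\emph{Step 2: the middle degree.} Take $R=P$. By (P1), $H^{-1}(X,P)$ injects into $V(P)^I$. By induction and (P1) we have $e_0(P')=e_0(P'')\ge h^0(P'')\ge h^1(P)$. Counting trivial factors and factors $\varepsilon$ in $V(P)$ gives
\[h^0(P_A)\ge h^{-1}(P)+h^1(P).\]
Now \eqref{four} gives $h^0(P)\le e_0(P)$.

\smallskip
\emph{Step 3: the other degrees.} Choose a general $B$, and let $R$ be the extension by zero of $P\otimes\cL_B$ from $X-B$. By Lemma \ref{general}(2) it is an intermediate extension, hence simple. Apply Step 1 to $R$. By (P4) we have $e_0(R')=\delta_0(P')$. By \eqref{clean} applied to $P_A$ and $B$, we have $\dim V(R)=e_1(P)$.

The pullback of $P\otimes\cL_B$ to the affine variety $\{s^2=tf\}\subseteq(X-B)\times\mathbb A^1$ is perverse, as in the proof of Lemma \ref{bezout}. Apply (P1) and (P3) to the projection to $\mathbb A^1$. We find that $H_c^0(H-B,P'\otimes\cL_B)$, which has dimension $e_0(P')$, injects into $V(R)^I$. Counting both kinds of factors gives
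\begin{equation}\label{double}
e_1(P)\ge e_0(P')+\delta_0(P')=2e_0(P')+e_1(P').
\end{equation}
By (P1), induction, and \eqref{double},
\[\sum_{m<0}h^m(P)\le\sum_{m\le0}h^m(P')\le e_0(P')+\tfrac12e_1(P')\le\tfrac12e_1(P).\]
The same argument with $P''$ treats $m>0$. This proves \eqref{three}.

\smallskip
Write $\|K\|=\sum_m\delta_0(\pH^mK)$. Summing \eqref{three} gives $h^*(X,K)\le\|K\|$. For $P$ simple and not supported in $H$, \eqref{double} gives $\delta_0(P')\le e_1(P)\le\delta_0(P)$. Passing to composition factors as in Lemma \ref{bezout}, we get $\|K|_H\|\le\|K\|$ for all $K$. Descending the flag, $h^*(F,K)\le\|K|_F\|\le\|K\|$.
\end{proof}

\begin{corollary}\label{product}
Let $X=\prod X^{(i)}$ and $F=\prod F^{(i)}$, where $F^{(i)}$ is a member of a half flag on $X^{(i)}$. Then $h^*(F,K)\le\Delta(K)$ for every perverse $K$ on $X$.
\end{corollary}

\begin{proof}
Write $X=X^{(1)}\times X'$ and $F=F^{(1)}\times F'$. Put
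\[G=\operatorname{pr}_{1*}(K|_{X^{(1)}\times F'}),\qquad K'=\operatorname{pr}_{2*}(K\otimes\cE_{A,B}),\]
with $A,B$ general in the first factor. By Lemma \ref{exact}, $K'$ is perverse, and each $\pH^mG\otimes\cE_{A,B}$ has cohomology only in degree $0$, of dimension $\delta_0(\pH^mG)$. Theorem \ref{halving}, the projection formula, and proper base change give
\[h^*(F,K)=h^*(F^{(1)},G)\le\sum_m\delta_0(\pH^mG)=h^*(X^{(1)},G\otimes\cE_{A,B})=h^*(F',K').\]
By induction on the number of factors this is at most $\Delta(K')=\Delta(K)$.
\end{proof}

\section{Application to the conjecture of Shende and Tsimerman}

Let $w_1,\dots,w_N$ be Weierstrass points of $C$, not necessarily distinct. Since $\pi^*\pi(w_i)=2w_i$, the subvarieties $C^{(N-i)}+w_1+\dots+w_i$, followed by $\emptyset$, form a half flag for $\rho:C^{(N)}\to\PP^N$. This proves \eqref{class}. We will use Lemma \ref{semicontinuity} to move the translates into general position, where the Euler characteristics can be computed.

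Write $\sigma:C^{(m)}\to J$, $D\mapsto[D]$, for the Abel--Jacobi map. For $0\le m\le g$ the sheaf $\Lambda_{\Theta_m}[m]$ is perverse and
\begin{equation}\label{decomposition}
\sigma_*\Lambda\cong\bigoplus_{0\le j\le m/2}\Lambda_{\Theta_{m-2j}}[-2j];
\end{equation}
see \cite{IY}, or \cite[Lemma 3.1]{ST} and its proof. Below, $[u^j]$ extracts the coefficient of $u^j$. The symbol $\mathbf g$ runs over tuples $(g_1,\dots,g_r)$ of nonnegative integers with sum $g$, and $\binom g{\mathbf g}$ is the multinomial coefficient.

\begin{lemma}\label{chern}
For $1\le i\le r$, let $L_i\in J$ be general, and let $T_i\subseteq\PP^{m_i}$ be an intersection of $c_i$ general hyperplanes. Put
\[Y=\Bigl\{(D_i)\in\prod C^{(m_i)}:\ \rho(D_i)\in T_i,\ \ [D_1]+L_1=\dots=[D_r]+L_r\Bigr\}\]
and $d=\sum(m_i-c_i)-(r-1)g$. Then
\[(-1)^d\chi(Y)=\sum_{\mathbf g}\binom g{\mathbf g}\prod_{i=1}^r\,[u^{m_i-g+g_i}]\,(1+u)^{2g_i-2}\Bigl(\frac{2u}{1-u}\Bigr)^{c_i}.\]
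\end{lemma}

\begin{proof}
Both sides vanish if some $c_i>m_i$, so assume $c_i\le m_i$. We first show that the equations of $Y$ are transversal, which needs an argument in positive characteristic.

If transversality fails at $(D_i)$, there are conormal vectors $\xi_i$ to $T_i$ at $\rho(D_i)$ and forms $\omega_i\in H^0(C,\Omega_C)$, not all zero, with $\sum\omega_i=0$ and
\[\rho^*\xi_i=\omega_i|_{D_i}\quad\text{in }T^*_{D_i}C^{(m_i)}=H^0(\Omega_C|_{D_i}).\]
Let $G_i$ be the Grassmannian of the $T_i$. We claim that, for fixed $\omega_i$, the solutions $(D_i,\xi_i,T_i)$ with $(\xi_i,\omega_i)\ne0$ form a set of dimension at most $\dim G_i$.

If $\xi_i=0$, then $D_i\le\operatorname{div}\omega_i$, which leaves finitely many $D_i$. Suppose $\xi_i\ne0$. The divisors whose image in $\PP^1$ contains exactly $e$ distinct non-branch points form a set of dimension at most $e$. At such a divisor $\rho^*$ has rank at least $e$, since it is the pullback of forms along $\pi$. So the pairs $(D_i,\xi_i)$ have dimension at most $m_i$. Having a given nonzero covector as a conormal is a condition of codimension $m_i$ on $T_i$. This proves the claim.

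Fix the nonempty set $\mathcal I$ of indices with $(\xi_i,\omega_i)\ne0$. The forms $\omega_i$ depend on $(|\mathcal I|-1)g$ parameters. The common value of $[D_i]+L_i$ depends on $g$ parameters and determines $L_i$ for $i\in\mathcal I$. Allow arbitrary $(T_i,L_i)$ for $i\notin\mathcal I$. By the claim, all these data depend on at most $\sum\dim G_i+rg$ parameters. Rescaling the covectors does not change $(T_i,L_i)_i$, so the bad tuples are not dense in $\prod(G_i\times J)$.

Thus $Y$ is smooth of dimension $d$ or empty, and we may use Chern classes. Let $x$ be the class of $C^{(m-1)}$ in $C^{(m)}$ and $\theta$ the theta class. The hyperplane class pulls back to $2x$. We have
\[c(TC^{(m)})=(1+x)^{m-g+1}\exp\Bigl(\frac{-\theta}{1+x}\Bigr),\qquad\sigma_*x^{m-g+j}=\frac{\theta^j}{j!}\]
for $\max(0,g-m)\le j\le g$, and other powers of $x$ push forward to zero. See \cite{Mac} and \cite[Chapters I and VII]{ACGH}; these identities pass to any characteristic by lifting $C$.

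Put $\psi=(2x/(1+2x))^c$. The coefficient of $\theta^e/e!$ in $\sigma_*(c(TC^{(m)})\psi)$ is
\[\sum_j\binom ej[x^{m-g+j}]\,(1+x)^{m-g+1}\Bigl(\frac{-1}{1+x}\Bigr)^{e-j}\psi=[x^{m-g+e}]\,(1+x)^{m-g+1-e}\psi.\]
Write this as a residue and substitute $x=-u/(1+u)$. It becomes
\[(-1)^{m-g+e+c}\,[u^{m-g+e}]\,(1+u)^{2e-2}\Bigl(\frac{2u}{1-u}\Bigr)^{c}.\]
The diagonal of $J^r$ has trivial normal bundle, so $\chi(Y)$ is the integral over $J$ of the product of these $r$ pushforwards. Since $\int_J\prod\theta^{g_i}/g_i!=\binom g{\mathbf g}$, the formula follows.
\end{proof}

Two modifications of the $i$th factor will occur. Removing two general hyperplanes multiplies the power series for $c_i=0$ by $(1+\frac{2u}{1-u})^2=(\frac{1+u}{1-u})^2$. Replacing $C^{(m_i)}$ by $\Theta_{m_i}$ multiplies it by $1-u^2$, by \eqref{decomposition}. For $m_i=N$ and $m_i=g-a$ respectively, the resulting factors are
\[\alpha_N(e)=[u^{N-g+e}]\frac{(1+u)^{2e}}{(1-u)^2},\qquad\beta(e,a)=[u^{e-a}](1-u)(1+u)^{2e-1},\]
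evaluated at $e=g_i$. Taking $r=1$, the right side of \eqref{class} for $\Ql[N]$ is $\alpha_N(g)$. This equals $h^*(C^{(N)})$ by \cite{Mac}, so \eqref{class} is sharp.

\begin{lemma}\label{numerics}
Let $0\le e\le g$.
\begin{enumerate}
\item $\alpha_{2g-1}(e)=g\,4^e$ and $0\le\alpha_g(e)\le4^e\sqrt{1+e/2}$.
\item $\beta(e,a)=\frac ae\binom{2e}{e-a}$ for $e\ge1$. Also $\beta(0,0)=1$, and $\beta(0,a)=0$ for $a\ge1$.
\item For $a\ge1$ we have $\displaystyle\sum_{\mathbf g}\binom g{\mathbf g}4^{g-g_r}\beta(g_r,a)\le\frac{r\,(4r)^g}{2(g+1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\alpha_N(e)=\sum_j\binom{2e}j\max(N-g+1+e-j,0)$. The binomial distribution has mean $e$ and variance $e/2$, so (1) follows, using Cauchy--Schwarz for $N=g$. Part (2) is the identity $\binom{2e-1}{e-a}-\binom{2e-1}{e-a-1}=\frac ae\binom{2e}{e-a}$.

For (3), the inequality $\binom{2e}e\ge4^e/(e+1)$ gives
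\[a\binom{2e}{e-a}\le\sum_{j\ge1}\binom{2e}{e-j}=\frac12\Bigl(4^e-\binom{2e}e\Bigr)\le\frac{e\,4^e}{2(e+1)}.\]
So $\beta(e,a)\le4^e/(2(e+1))$. Now use $\sum_{\mathbf g}\binom g{\mathbf g}/(g_r+1)\le r^{g+1}/(g+1)$.
\end{proof}

Let $Z=\bigcap_{i=1}^r(\Theta_{m_i}+L_i)$, where $r\ge2$ and $m_i=g-a_i$. After a translation, $L_r=0$. Fix $N\ge g$ and put $d=m_r+(r-1)(N-g)$. For $M\in J^{r-1}$ define
\[Y_M=\bigl\{(D_i)\in(C^{(N)})^{r-1}:\ [D_1]+M_1=\dots=[D_{r-1}]+M_{r-1}\in\Theta_{m_r}\bigr\}.\]

\begin{lemma}\label{reduction}
For $i<r$ let $E_i$ be a sum of $N-m_i$ Weierstrass points, and put $M_i=L_i-[E_i]$. If $\dim Y_M\le d$, then
\[h^*(Z)\le\sum_{\mathbf g}\binom g{\mathbf g}\,\beta(g_r,a_r)\prod_{i<r}\alpha_N(g_i).\]
\end{lemma}

\begin{proof}
The $Y_M$ are the fibers of the proper map
\[\mathcal Y=(C^{(N)})^{r-1}\times\Theta_{m_r}\to J^{r-1},\qquad((D_i),z)\mapsto(z-[D_i])_i.\]
The set $U\subseteq J^{r-1}$ where the fibers have dimension at most $d$ is open and contains $M$. Let $S$ be a point or a smooth curve mapping to $U$. The base change $\mathcal Y_S$ is locally cut out of $\mathcal Y\times S$ by $(r-1)g$ equations, and $\Lambda[\dim\mathcal Y+\dim S]$ is perverse on $\mathcal Y\times S$. So $\Lambda[d+\dim S]$ on $\mathcal Y_S$ lies in ${}^pD^{\ge0}$ by (P1). It lies in ${}^pD^{\le0}$ because $\dim\mathcal Y_S\le d+\dim S$. It is therefore a perverse sheaf, which we view on $(C^{(N)})^{r-1}\times S$.

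Put $F=\prod_{i<r}(C^{(m_i)}+E_i)$. Then $F\cap Y_M$ is the fiber product over $J$ of $\Theta_{m_r}$ and the translated $C^{(m_i)}$. By \eqref{decomposition} and the K\"unneth formula, $H^*(Z)$ is a direct summand of $H^*(F\cap Y_M)$.

Apply Corollary \ref{product}, and then Lemma \ref{semicontinuity} along a curve through $M$ and a general point of $U$. For general $M'$ we get
\[h^*(Z)\le h^*(F\cap Y_M)\le\Delta(\Lambda_{Y_M}[d])\le\Delta(\Lambda_{Y_{M'}}[d]).\]
The last number is the stated sum, by Lemma \ref{chern} and the remarks after it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
If every $a_i$ is zero, then $Z=J$ and $h^*(Z)=4^g$. Otherwise reorder so that $a_r\ge1$, and take $N=2g-1$. Then $C^{(N)}\to J$ is a projective bundle, so every $Y_M$ has dimension $d$. Lemmas \ref{reduction} and \ref{numerics} give
\[h^*(Z)\le g^{r-1}\,\frac{r\,(4r)^g}{2(g+1)}\le\frac r2\,g^{r-2}(4r)^g.\]

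For general $L_i$, Lemma \ref{chern} and \eqref{decomposition} give
\[h^*(Z)\ge|\chi(Z)|=\sum_{\mathbf g}\binom g{\mathbf g}\prod_{i=1}^r\beta(g_i,a_i),\]
and every term is nonnegative. Take $a_i=\lfloor\sqrt g\rfloor$ with $g$ large. When $g/2r\le g_i\le g$, Stirling's formula gives $\binom{2g_i}{g_i-a_i}\gg_r4^{g_i}/\sqrt g$, so $\beta(g_i,a_i)\gg_r4^{g_i}/g$. By the law of large numbers, the multinomial coefficients with every $g_i\ge g/2r$ have sum $(1-o(1))r^g$. This proves the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Since $\Theta_m=-\Theta_m$, we are in the case $r=2$, and we may order the factors so that $m_1\le m_2$. We show that Lemma \ref{reduction} applies with $N=g$.

Let $\mathcal N$ be the line bundle of degree $m_1+m_2$ with class $-L_1$. By Clifford's theorem,
\[\dim H^1(C,\mathcal N)\le g-(m_1+m_2)/2\le g-m_1.\]
A nonzero section of $\Omega_C\otimes\mathcal N^{-1}$ cannot vanish at all $2g+2$ Weierstrass points. So if $H^1$ is nonzero, adding a suitable Weierstrass point lowers its dimension. Repeating this, we find a sum $E_1$ of $g-m_1$ Weierstrass points with $H^1(C,\mathcal N(E_1))=0$.

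For $M=L_1-[E_1]$, the variety $Y_M$ consists of the divisors of degree $g$ contained in some member of $|\mathcal N(E_1)|\cong\PP^{m_2}$. Hence $\dim Y_M\le m_2=d$, as required.

If $a_2\ge1$, Lemmas \ref{reduction} and \ref{numerics} give
\[h^*(Z)\le\sqrt{1+g/2}\;\frac{8^g}{g+1}\le\frac{8^g}{\sqrt g}.\]
If $a_2=0$, only the term $g_2=0$ is nonzero, and $h^*(Z)\le4^g\sqrt{1+g/2}\le8^g/\sqrt g$.
\end{proof}

\end{document}
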